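\documentclass[12pt]{amsart}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage{enumitem,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Chaos, hereditary frequent hypercyclicity and inverses]{Chaos, hereditary frequent hypercyclicity and inverses on spaces with an unconditional decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darji and Pires found a large class of composition operators in which chaos is equivalent to frequent hypercyclicity and frequent hypercyclicity passes to the inverse. We show that both properties break down on every complex separable Banach space with an unconditional Schauder decomposition, even if frequent hypercyclicity is strengthened to its hereditary form. Every such space carries an invertible, chaotic, mixing, hereditarily frequently hypercyclic operator whose inverse is not frequently hypercyclic, and the failure can be made arbitrarily severe. This operator is not ergodic, and its irrational rotations are hereditarily frequently hypercyclic without non-zero periodic points. This answers two questions of Bayart, Grivaux, Matheron and Menet and, for this class of spaces, a question of Grivaux, Matheron and Menet. We also characterize the sets of frequently hypercyclic elements of representations of $\Z^d$ on Hilbert space: they are exactly the unions of rays.
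\end{abstract}

\maketitle

\section{Introduction}

An operator on a separable Banach space is \emph{chaotic} if it has a dense orbit and a dense set of periodic points. It is \emph{frequently hypercyclic}, in the sense of Bayart and Grivaux \cite{BG06}, if some orbit visits every non-empty open set with positive lower density. Two questions have guided much of the work on these notions. Does either of them imply the other? Is frequent hypercyclicity, like chaos, inherited by the inverse?

For natural families of operators both answers tend to be positive. Bayart and Ruzsa \cite{BR} proved this for weighted shifts on $\ell_p(\Z)$, and Darji and Pires \cite{DP} for dissipative composition operators of bounded distortion on $L^p$. In general both answers are negative. Bayart and Grivaux \cite{BG07} found a frequently hypercyclic shift on $c_0$ that is not chaotic. Menet constructed chaotic operators on $\ell_p$ and $c_0$ that are not frequently hypercyclic \cite{M17}, and an invertible frequently hypercyclic operator on $\ell_1$ whose inverse is not frequently hypercyclic \cite{M22}. Grivaux, Matheron and Menet \cite{GMM} obtained, on $\ell_p$, frequently hypercyclic operators that are not ergodic and $\mathcal U$-frequently hypercyclic operators that are not frequently hypercyclic.

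These examples leave room for two kinds of positive result. First, they live on particular sequence spaces, so the geometry of the space might restore the implications. Grivaux, Matheron and Menet ask on which Banach spaces their two phenomena occur \cite[Question 7.14]{GMM}, and the inverse problem for reflexive spaces is recorded in \cite[Section 7]{Gil}. Some spaces have no frequently hypercyclic operator at all \cite{Sh}. The natural class to consider is that of the complex spaces with an unconditional Schauder decomposition, on which de la Rosa, Frerick, Grivaux and Peris \cite{RFGP} constructed chaotic frequently hypercyclic operators.

Second, a more robust notion might behave better. Bayart, Grivaux, Matheron and Menet \cite{BGMM} introduced \emph{hereditary} frequent hypercyclicity, which follows from the Frequent Hypercyclicity Criterion and is stable under finite direct sums. They ask whether a hereditarily frequently hypercyclic operator can fail to be chaotic \cite[Section 9]{BGMM}, and whether its inverse can fail to be frequently hypercyclic \cite[Question 9.19]{BGMM}.

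In this article we rule out both possibilities with one construction. It works on every space covered by \cite{RFGP} and produces all the phenomena just mentioned (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). Forward orbits of our operator can follow an essentially arbitrary list of periodic orbits. Every backward orbit, on the other hand, is either coordinatewise almost periodic or spends enormous intervals of time far from the origin. The forward property survives countable direct sums. This lets us prove that, in a representation of $\Z^d$, invariance under positive powers and roots is the only constraint on the set of frequently hypercyclic elements (Theorem~\ref{thm:Zd}).

The skeleton of the construction comes from the C-type operators of \cite{M17,GMM}: weighted cyclic blocks, each coupled to earlier blocks, with a sign and a divisibility condition that make finitely supported vectors periodic. The use of a diagonal operator on an unconditional decomposition comes from \cite{RFGP}. Menet's example in \cite{M22} gives up periodicity, and its parameters confine it to $\ell_1$. We keep periodicity and obtain the asymmetry from chains of cancellations that can take place in only one direction of time. To place cyclic blocks in a space that has no shift, we use Krivine's theorem and the discrete Fourier transform.

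Section~2 contains definitions and background, and Section~3 the main results with their corollaries. Examples are in Section~4, proofs in Section~5, and open problems in Section~6.

\section{Definitions and Background Results}

\subsection{Topological dynamics of linear operators}

Throughout, $X$ is a complex separable Banach space, operators are bounded and linear, and $\T$ is the unit circle. We write $\mathcal N_T(x,V)=\{n\in\N: T^nx\in V\}$.

\begin{definition}
An operator $T$ on $X$ is
\begin{enumerate}[label=(\alph*)]
\item mixing if, for all non-empty open sets $V,V'$, we have $T^n(V)\cap V'\ne\emptyset$ for all large $n$;
\item frequently (respectively, $\mathcal U$-frequently) hypercyclic if there is $x$ such that $\mathcal N_T(x,V)$ has positive lower (respectively, upper) density for every non-empty open set $V$;
\item hereditarily frequently hypercyclic if, for all sequences $(V_i)$ of non-empty open sets and $(A_i)$ of subsets of $\N$ of positive lower density, there is $x$ such that every set $\mathcal N_T(x,V_i)\cap A_i$ has positive lower density;
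\item ergodic if it has an ergodic invariant Borel probability measure with full support.
\end{enumerate}
\end{definition}

Chaos and mixing pass to inverses, and frequent hypercyclicity passes to direct summands. We also need the following facts.

\begin{theorem}\label{thm:known} Let $T$ be an operator on $X$.
\begin{enumerate}[label=(\alph*)]
\item For $m\ge1$, $T$ is frequently hypercyclic if and only if $T^m$ is \cite{BG06}.
\item If $T$ is invertible and frequently hypercyclic, then $T^{-1}$ is $\mathcal U$-frequently hypercyclic \cite{BR}.
\item If $T$ is hereditarily frequently hypercyclic and $T'$ is frequently hypercyclic, then $T\oplus T'$ is frequently hypercyclic \cite{BGMM}.
\end{enumerate}
\end{theorem}

\subsection{Unconditional decompositions}

\begin{definition}
An unconditional decomposition of $X$ is a sequence $(Y_n)_{n\ge0}$ of non-zero closed subspaces such that every $x\in X$ has a unique expansion $x=\sum x_n$ with $x_n\in Y_n$, and this series converges unconditionally.
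\end{definition}

After passing to an equivalent norm, we always assume that
\begin{equation}\label{eq:unc}
\Big\|\sum \theta_nx_n\Big\|\le\Big\|\sum x_n\Big\|\qquad\text{whenever } |\theta_n|\le1 \text{ for all } n .
\end{equation}

\begin{theorem}[Krivine \cite{Kr}]\label{thm:Kr}
Let $(x_n)$ be an unconditional basic sequence in a real Banach space. There is $p\in[1,\infty]$ with the following property. For every $m$ there are disjointly supported finite linear combinations $y_1,\dots,y_m$ of the $x_n$ such that $\|a\|_p\le\|\sum a_sy_s\|\le2\|a\|_p$ for all $a\in\R^m$.
\end{theorem}

\section{Statement of the Main Results}

We first isolate a property of forward orbits and state its consequences. We then state that this property is compatible with very rigid backward orbits. The last subsection concerns commuting operators.

\subsection{The Switching Property}

\begin{definition}
A periodic point $v$ of $T$ is switchable, with constant $C\ge1$, if for every integer $b\ge1$ there is a vector $z=z(v,b)$ such that
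\begin{align}
&\|T^nz\|\le C/b &&\text{for } 0\le n\le b-C\sqrt b,\tag{S1}\label{S1}\\
&\|T^n(z-v)\|\le C/b &&\text{for } n\ge b,\quad\text{and}\quad T^n(z-v)\to0 .\tag{S2}\label{S2}
\end{align}
The operator $T$ has the Switching Property (SP) if its switchable periodic points are dense.
\end{definition}

This is a one-sided relative of the specification property, which was studied for operators in \cite{BMP}. If $b<C^2$, then $z=v$ works, so only large $b$ need to be checked. The switchable periodic points form a $T$-invariant linear subspace. Property (SP) passes from $T$ to $T^m$ for $m\ge1$, by using $z(v,mb)$. It also passes to bounded countable $\ell_2$-direct sums, because finitely supported vectors are dense in such a sum.

\begin{theorem}\label{thm:SP}
If $T$ has (SP), then $T$ is chaotic, and $\lambda T$ is mixing and hereditarily frequently hypercyclic for every $\lambda\in\T$.
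\end{theorem}

\subsection{Backward orbits}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $X$ have an unconditional decomposition $(Y_n)$. Let $0<\varepsilon\le1/2$, and let $h:\N\to\N$ satisfy $h(n)\ge n$. There are an invertible operator $T$ on $X$ and non-zero projections $Q_0,Q_1,\dots$, converging strongly to the identity, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $T-U$ is compact and $\|T-U\|<\varepsilon$, where $U$ is an operator that acts on each $Y_n$ as multiplication by a root of unity.
\item $T$ has (SP).
\item Every $x\in X$ satisfies at least one of the following conditions:
\begin{enumerate}[label=(c\arabic*)]
\item for every $j$, the sequence $(Q_jT^nx)_{n\in\Z}$ is a uniform limit of periodic sequences;
\item $\displaystyle\limsup_{n\to\infty}\ \min_{n\le m\le h(n)}\|T^{-m}x\|=\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

If $x$ satisfies (c1), then $(Q_0T^nx)_{n\in\Z}$ is bounded, so $x$ is hypercyclic neither for $T$ nor for $T^{-1}$.

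\begin{corollary}\label{cor:main}
Every complex separable Banach space with an unconditional decomposition carries an invertible operator $T$ such that:
\begin{enumerate}[label=(\alph*)]
\item $T$ is chaotic, mixing and hereditarily frequently hypercyclic;
\item $T^{-1}$ is chaotic, mixing and $\mathcal U$-frequently hypercyclic, but not frequently hypercyclic;
\item the hypercyclic vectors of $T$ form a null set for every $T$-invariant Borel probability measure, and in particular $T$ is not ergodic;
\item if $\lambda\in\T$ is not a root of unity, then $\lambda T$ is mixing and hereditarily frequently hypercyclic but has no non-zero periodic point.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $h(n)=n^2$. Statement (a) and the positive assertions in (b) and (d) follow from Theorems~\ref{thm:SP} and~\ref{thm:known}.

If $x$ satisfies (c2), then $\mathcal N_{T^{-1}}(x,B)$ has lower density zero for every bounded set $B$. Every hypercyclic vector of $T^{-1}$ satisfies (c2), so (b) follows.

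An invariant probability measure for $T$ is also invariant for $T^{-1}$. By Birkhoff's theorem, the backward orbit of almost every $x$ visits some ball with positive density. Hence almost every $x$ satisfies (c1) and is not hypercyclic. For an ergodic measure with full support, almost every vector would be hypercyclic. This proves (c).

Finally, let $Tx=\zeta x$ with $x\ne0$ and $\zeta\in\T$. Then (c2) fails. Choosing $j$ with $Q_jx\ne0$, we see that $(\zeta^n)_{n\in\Z}$ is a uniform limit of periodic sequences. So there is $N\ge1$ with $|\zeta^{nN}-1|<1$ for all $n$, which forces $\zeta^N=1$. Thus, for $\lambda$ as in (d), no root of unity is an eigenvalue of $\lambda T$, and $\lambda T$ has no non-zero periodic point.
\end{proof}

By Theorem~\ref{thm:known}(b), the inverse of a frequently hypercyclic operator retains positive upper density of visits. The next result shows that it retains no lower bound of any kind.

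\begin{corollary}\label{cor:rate}
Let $\varphi:\N\to(0,\infty)$ tend to infinity. The operator in Corollary~\ref{cor:main} can be chosen so that every hypercyclic vector $x$ of $T^{-1}$ satisfies
\[
\liminf_{N\to\infty}\frac{\#\{1\le m\le N:\|T^{-m}x\|\le R\}}{\varphi(N)}=0\qquad\text{for all } R>0 .
\]
\end{corollary}

\begin{proof}
Choose $h(n)\ge n^2$ with $\varphi(h(n))\ge n^2$. By (c2), for infinitely many $n$ the numerator at $N=h(n)$ is at most $n$.
\end{proof}

\subsection{Commuting operators}

A set $E\subseteq\Z^d\setminus\{0\}$ is a \emph{union of rays} if $\alpha\in E\iff m\alpha\in E$ for all $\alpha\in\Z^d$ and $m\ge1$.

\begin{theorem}\label{thm:Zd}
For $d\ge1$ and $E\subseteq\Z^d\setminus\{0\}$, the following statements are equivalent.
\begin{enumerate}[label=(\alph*)]
\item There is a representation $\pi$ of $\Z^d$ by invertible operators on a separable infinite-dimensional Hilbert space such that $\pi(\alpha)$ is frequently hypercyclic exactly when $\alpha\in E$.
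\item $E$ is a union of rays.
\end{enumerate}
When these hold, one can arrange that $\pi(\alpha)$ is chaotic and mixing for all $\alpha\ne0$, and hereditarily frequently hypercyclic for all $\alpha\in E$.
\end{theorem}

\section{Applications and Examples}

\begin{example}
Corollaries~\ref{cor:main} and~\ref{cor:rate} apply to every complex separable Banach space that has an infinite-dimensional complemented subspace with an unconditional basis. This includes Hilbert space, $c_0$, the spaces $\ell_p$ and $L^p[0,1]$ for $1\le p<\infty$, and $C(K)$ for every infinite compact metric space $K$.
\end{example}

\begin{proof}
Take the lines spanned by the basis vectors, together with the complement if it is non-zero. The space $L^1[0,1]$ contains a complemented copy of $\ell_1$, and $C(K)$ contains a complemented copy of $c_0$.
\end{proof}

The next example shows that the conclusions of \cite[Theorem 3.7 and Corollary 3.8]{DP} can be destroyed by small compact perturbations.

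\begin{example}
Let $\mu(\{n\})=(1+n^2)^{-1}$ and $f(n)=n+1$ on $\Z$, and let $T_f\psi=\psi\circ f$ on $L^2(\mu)$. There are compact operators $K_1,K_2$ of arbitrarily small norm such that:
\begin{enumerate}[label=(\alph*)]
\item $T_f+K_1$ is invertible and frequently hypercyclic, but its inverse is not frequently hypercyclic;
\item $T_f+K_2$ is chaotic and mixing, but not frequently hypercyclic.
\end{enumerate}
\end{example}

\begin{proof}
The system is invertible, dissipative, of bounded distortion and of finite measure. By \cite[Theorem 3.3]{DP}, $T_f$ is chaotic, mixing and frequently hypercyclic. In the normalized basis, $T_f$ is a bilateral weighted shift whose weights tend to $1$. Its image in the Calkin algebra is therefore a unitary with spectrum $\T$. So for every unitary $V$ on a separable Hilbert space there is a representation $\rho$ of $C^*(T_f)$ that vanishes on the compact operators and satisfies $\rho(T_f)=V$. For such a $\rho$, Voiculescu's theorem \cite{V} says that $T_f\oplus\rho(T_f)$ is unitarily equivalent to arbitrarily small compact perturbations of $T_f$.

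Let $T$ and $U$ be given by Theorem~\ref{thm:main} on $\ell_2$, with $h(n)=n^2$ and $\varepsilon$ small. Then $U$ is unitary, and $T-U$ and $T^{-1}-U^{-1}$ are small and compact. Taking $V=U$ and $V=U^{-1}$, we obtain small compact perturbations of $T_f$ that are unitarily equivalent to $T_f\oplus T$ and $T_f\oplus T^{-1}$. Now apply Corollary~\ref{cor:main} and Theorem~\ref{thm:known}(c).
\end{proof}

\begin{example}
There are commuting invertible operators $T_1,T_2$ on Hilbert space such that, for $(m,n)\ne(0,0)$, the operator $T_1^mT_2^n$ is always chaotic, and is frequently hypercyclic unless $m=n>0$.
\end{example}

\begin{proof}
Apply Theorem~\ref{thm:Zd} to the set of all non-zero points of $\Z^2$ outside the ray through $(1,1)$.
\end{proof}

\section{Proofs of the Main Results}

\subsection{Proof of Theorem \ref{thm:SP}}

Fix $\lambda\in\T$. Let $u,v$ be switchable periodic points, and let $v_n$ be the point of the orbit of $v$ with $T^nv_n=v$. Put $x_n=u-z(u,n)+\lambda^{-n}z(v_n,n)$. Since $v_n$ takes finitely many values, \eqref{S1} gives $x_n\to u$ and \eqref{S2} gives $(\lambda T)^nx_n\to v$. Hence $\lambda T$ is mixing. In particular, $T$ is chaotic.

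For hereditary frequent hypercyclicity we use a random vector; see \cite{MM} and its references for other random constructions of this kind. Let $D$ be a countable dense set of switchable periodic points that is invariant under $T$ and under multiplication by roots of unity. Let $W_1,W_2,\dots$ be independent, identically distributed random variables that take each value in $D$ with positive probability. Put $y_m=W_m$ if $W_m$ is switchable with constant $\sqrt m$, and $y_m=0$ otherwise. Using the constant $\sqrt m$ and the times $b_m=m^4$, define
\[
z_m=z(y_m,b_m),\qquad z_m'=z(y_m,b_{m+1}),\qquad x=\sum_{m\ge1}(z_m-z_m').
\]
The series converges because, by \eqref{S1}, its $m$-th term has norm at most $2m^{-7/2}$.

Let $I_m=\{n\in\N: b_m\le n\le b_{m+1}-(m+1)^{5/2}\}$. The union of the sets $I_m$ has density one. For $n\in I_m$,
\[
T^n(x-y_m)=\sum_{l<m}T^n(z_l-z_l')+\big(T^n(z_m-y_m)-T^nz_m'\big)+\sum_{l>m}T^n(z_l-z_l').
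\]
By \eqref{S1} and \eqref{S2}, the term with index $l$ has norm at most $2l^{-7/2}$, and this includes the middle term $l=m$. For fixed $l$, \eqref{S2} shows that $T^n(z_l-z_l')\to0$. By dominated convergence,
\begin{equation}\label{eq:trace}
\max_{n\in I_m}\|T^nx-T^ny_m\|\to0\qquad\text{as } m\to\infty .
\end{equation}

Now let $A\subseteq\N$ have lower density $\delta>0$, and let $V$ be a non-empty open set. Choose $v\in D$ and $\rho>0$ such that $V$ contains the ball of centre $v$ and radius $2\rho$. There is a finite set $\Phi\subseteq D$ such that, for every $n$, some $y\in\Phi$ satisfies $\|(\lambda T)^ny-v\|<\rho$. Indeed, one may take the points of the orbit of $v$ multiplied by all roots of unity of a fixed large order. Let $\kappa=\min_{y\in\Phi}\mathbb P(W_1=y)>0$, and put
\[
\xi_m=\#\{n\in A\cap I_m:\ \|(\lambda T)^ny_m-v\|<\rho\}.
\]
The $\xi_m$ are independent, $\xi_m=O(m^3)$, and $\mathbb E\xi_m\ge\kappa\,\#(A\cap I_m)$ for large $m$. Since $\sum\operatorname{Var}(\xi_m)/b_m^2<\infty$, Kolmogorov's strong law gives
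\[
\frac1{b_M}\sum_{m\le M}(\xi_m-\mathbb E\xi_m)\to0\qquad\text{almost surely.}
\]
Together with \eqref{eq:trace} and $b_{M+1}/b_M\to1$, this shows that $\mathcal N_{\lambda T}(x,V)\cap A$ has lower density at least $\kappa\delta$ almost surely. Any countable family of pairs $(A,V)$ is therefore served by a single $x$. \qed

\subsection{Cyclic blocks in an unconditional decomposition}

From now on $X$ is as in Theorem~\ref{thm:main}. The next lemma produces a cyclic shift inside $X$, with a bound for its multipliers that does not depend on the length of the cycle.

\begin{lemma}\label{lem:frame}
There is $r\in(1,2]$ with the following property. For all integers $N\ge0$ and $\Delta\ge1$ there are $N'\ge N$, an operator $U$ on $Z=Y_N\oplus\dots\oplus Y_{N'}$, a vector $e\in Z$ and a functional $f\in Z^*$ such that:
\begin{enumerate}[label=(\alph*)]
\item $U$ acts on each $Y_n$ as multiplication by a solution of $\zeta^\Delta=-1$;
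\item $\|e\|\le2$, $\|f\|\le1$, $f(e)=1$, and $f(U^ie)=0$ for $0<|i|<\Delta$;
\item for all $x\in Z$ and $\gamma\in\mathbb C^\Delta$,
\[
\Big\|\sum_{i=0}^{\Delta-1}\gamma_i\,f(U^{-i}x)\,U^ie\Big\|\le2\|\gamma\|_r\|x\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose unit vectors $x_n\in Y_n$, and let $p$ be given by Theorem~\ref{thm:Kr} for their real span. Among $N+\Delta$ disjointly supported vectors, at most $N$ involve an index below $N$. So there are disjointly supported vectors $y_1,\dots,y_\Delta$, with supports in some interval $[N,N']$, such that
\[
\|a\|_p\le\Big\|\sum a_sy_s\Big\|\le2\|a\|_p .
\]
By \eqref{eq:unc}, this also holds for complex $a$.

Partition $[N,N']$ into sets $J_1,\dots,J_\Delta$ with $\operatorname{supp}y_s\subseteq J_s$. Let $\zeta_1,\dots,\zeta_\Delta$ be the solutions of $\zeta^\Delta=-1$, and let $U$ be multiplication by $\zeta_s$ on $Y_n$ for $n\in J_s$. Then $U$ is an isometry. Put $e=\Delta^{-1/p}\sum y_s$. Any functional $f$ with $f(y_s)=\Delta^{1/p-1}$ for all $s$ satisfies $f(U^ie)=\Delta^{-1}\sum_s\zeta_s^i$, which gives the identities in (b).

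Suppose that $p<\infty$. By H\"older's inequality and the Hahn--Banach theorem, there is such an $f$ with $\|f\|\le1$. Let $q=\max(p,2)$ and $r=q/(q-1)$. For $c\in\mathbb C^\Delta$, put $\hat c(s)=\sum_ic_i\zeta_s^i$. The Hausdorff--Young inequality gives
\[
\Big\|\sum_ic_iU^ie\Big\|\le2\Big(\frac1\Delta\sum_s|\hat c(s)|^p\Big)^{1/p}\le2\Big(\frac1\Delta\sum_s|\hat c(s)|^q\Big)^{1/q}\le2\|c\|_r .
\]
Taking $c_i=\gamma_if(U^{-i}x)$ proves (c).

Suppose that $p=\infty$, and let $r=2$. Choose functionals $\phi_s$ of norm at most $1$ such that $\phi_s(y_s)=1$ and $\phi_s$ vanishes on $Y_n$ for $n\notin J_s$. Put $f=\Delta^{-1}\sum\phi_s$. Then $f(U^{-i}x)=\Delta^{-1}\sum_s\zeta_s^{-i}\phi_s(x)$, so Parseval's identity gives
\[
\sum_{i=0}^{\Delta-1}|f(U^{-i}x)|^2=\frac1\Delta\sum_s|\phi_s(x)|^2\le\|x\|^2 .
\]
Now (c) follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The operator, and proof of Theorem \ref{thm:main}(a)}

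We write $a\otimes g$ for the operator $x\mapsto a(x)g$. Let $L\ge16$ be a perfect square, to be chosen large in terms of $r$ and $\varepsilon$ only. For $k\ge1$, put
\[
t_k=L^k,\qquad\tau_k=\sqrt{t_k},\qquad\text{so that } t_{2k}=t_k^2 .
\]
Let $\Delta_0=1$, and choose powers of two $\Delta_k$ with
\begin{equation}\label{eq:Delta}
\Delta_k\ge2\Delta_{k-1},\qquad\Delta_k\ge2h(4t_k)+4t_k .
\end{equation}

\medskip\noindent\emph{The blocks.}
Let $X_0=Y_0$, with $U=I$ on $X_0$. Apply Lemma~\ref{lem:frame} successively with $\Delta=\Delta_1,\Delta_2,\dots$, starting each time at the first unused index. This groups the $Y_n$ into consecutive blocks $X_k$, with vectors $e_k$ and functionals $f_k$ for $k\ge1$. By \eqref{eq:unc}, it also defines a surjective isometry $U$ of $X$.

Let $P_k$ be the projection onto $X_k$, let $Q_k=P_0+\dots+P_k$, and let $F_k=Q_kX$. For $k\ge1$ and $i\in\Z$, put
\[
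e_{k,i}=U^ie_k,\qquad f_{k,i}=f_k\circ U^{-i}P_k .
\]
Both change sign when $i$ increases by $\Delta_k$, and $f_{k,i}(e_{k,i'})=\delta_{ii'}$ for $|i-i'|<\Delta_k$.

\medskip\noindent\emph{The weights.}
We define a $\Delta_k$-periodic weight $w_k:\Z\to(0,\infty)$. Write $t=t_k$ and $\tau=\tau_k$. For $2t\le|i|\le\Delta_k/2$, put $w_k(i)=|i|^3$. On $[-2t,2t]$, let $\log w_k$ be affine between the following nodes.
\[
\begin{array}{c|ccccccc}
i&-2t&-t&-\tau&0&\tau&t&2t\\ \hline
w_k(i),\ k\text{ odd}&8t^3&t^{-1}&t^{-1}&t&t^{-1}&t^{-3}&8t^3\\
w_k(i),\ k\text{ even}&8t^3&t^{-1}&t^{-1}&t^{-1}&t^{-1}&t^{-3}&8t^3
\end{array}
\]
Thus $w_k\ge t_k^{-3}$ everywhere, and
\begin{equation}\label{eq:valley}
w_k(i)\le t_k^{-1}\quad\text{for } |i|\le t_k,\ \text{ unless $k$ is odd and } |i|<\tau_k .
\end{equation}

The increments of $\log w_k$ are $O(\tau^{-1}\log t)$ on $[-\tau,\tau]$, $O(t^{-1}\log t)$ on the rest of $[-2t,2t]$, and $O(1/|i|)$ on the rest of $[-\Delta_k/2,\Delta_k/2]$. Put $\gamma_k(i)=w_k(i+1)/w_k(i)-1$. For large $L$, the $\ell_r$-norm of $\gamma_k$ over one period therefore satisfies
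\begin{equation}\label{eq:gamma}
\|\gamma_k\|_r\le C_r\,\tau_k^{1/r-1}\log t_k ,
\end{equation}
where $C_r$ depends only on $r$. By Lemma~\ref{lem:frame}(c), the series over $k$ in
\[
M=\sum_{k\ge1}\ \sum_{i=0}^{\Delta_k-1}\gamma_k(i)\,f_{k,i}\otimes e_{k,i}
\]
converges in norm, and $\|M\|\le2\sum_k\|\gamma_k\|_r$. Put
\[
S=U(I+M),\qquad u_{k,i}=w_k(i)\,e_{k,i},\qquad a_{k,i}=f_{k,i}/w_k(i).
\]
Then $S$ preserves every $X_k$, and $S=I$ on $X_0$. Moreover,
\begin{equation}\label{eq:S}
Su_{k,i}=u_{k,i+1},\quad a_{k,i+1}\circ S=a_{k,i},\quad\|u_{k,i}\|\le2w_k(i),\quad\|a_{k,i}\|\le1/w_k(i).
\end{equation}
For $k\ge1$, the space $X_k$ is the direct sum of the span of the $u_{k,i}$ and the common kernel of the $a_{k,i}$ in $X_k$. This kernel is $U$-invariant, and $S=U$ on it. Hence $S^{\Delta_k}=-I$ on $X_k$.

\medskip\noindent\emph{The coupling.}
Choose a dense sequence $(v_j)_{j\ge1}$ in $X$ with $v_j\in F_j$. Then choose integers $N_j>j$ such that
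\begin{equation}\label{eq:N}
4^{\Delta_j}\|v_j\|\le N_j,\qquad\|v_j\|\sum_{k\ge N_j}t_k^{-1}\le2^{-j}8^{-\Delta_j}.
\end{equation}
An odd integer $k$ has \emph{type} $j$ if $k+1$ is an odd multiple of $2^j$. The integers of type $j$ form an arithmetic progression with difference $2^{j+1}$. Define
\[
g_k=\begin{cases}
v_j&\text{if $k$ is odd, of type $j$, and } k\ge N_j,\\
0&\text{for all other odd } k,\\
-u_{l,t_l}&\text{if } k=2l.
\end{cases}
\]
In every case $g_k\in F_{k-1}$. Our operator is
\[
T=S+K,\qquad\text{where}\quad K=\sum_{k\ge1}a_{k,0}\otimes g_k .
\]

Write $K=K'+\sum_{j\ge1}K_j$, where $K'$ collects the terms with $k$ even and $K_j$ those with $k$ of type $j$. The term of $K'$ with $k=2l$ has norm at most $t_{2l}\cdot2t_l^{-3}=2/t_l$. By \eqref{eq:N},
\begin{equation}\label{eq:Kj}
\|K_j\|\le2^{-j}8^{-\Delta_j},\qquad K_jX\subseteq F_j .
\end{equation}
So $T-U$ is compact, and
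\[
\|T-U\|\le2\sum_k\|\gamma_k\|_r+2\sum_lt_l^{-1}+8^{-L}.
\]
By \eqref{eq:gamma}, the right-hand side is less than $\varepsilon$ once $L$ is large. We fix such an $L$. Then $T$ is invertible, $\|T\|\le2$ and $\|T^{-1}\|\le2$. This proves (a). \qed

\medskip
One may picture $u_{k,i}$ as a particle at position $i$ on a loop of length $\Delta_k$. It advances one step at a time, it can be small only on a short stretch around $0$, and it emits $g_k$ as it leaves position $0$. An emission from loop $2l$ can erase a particle at the right end of the cheap stretch of loop $l$, before that particle becomes large. Nothing comparable can happen at the left end, which is where backward orbits leave the stretch.

\begin{lemma}\label{lem:per}
For $k\ge1$, $z\in X_k$ and $n\ge0$,
\begin{equation}\label{eq:duhamel}
T^nz=S^nz+\sum_{s=0}^{n-1}a_{k,-s}(z)\,T^{n-1-s}g_k .
\end{equation}
Moreover, $T^{2\Delta_k}=I$ on $F_k$ for every $k\ge0$.
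\end{lemma}

\begin{proof}
Formula \eqref{eq:duhamel} follows by induction from $Tz=Sz+a_{k,0}(z)g_k$ and \eqref{eq:S}. The second assertion is clear for $k=0$. Suppose that it holds for $k-1$. Since $2\Delta_{k-1}$ divides $\Delta_k$, we have $T^{\Delta_k}=I$ on $F_{k-1}$, and in particular $T^{\Delta_k}g_k=g_k$. Take $n=2\Delta_k$ in \eqref{eq:duhamel}. The terms with indices $s$ and $s+\Delta_k$ cancel, and $S^{2\Delta_k}z=z$. So $T^{2\Delta_k}=I$ on $X_k$ as well.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b)}

By Lemma~\ref{lem:per}, each $v_j$ is periodic. We show that it is switchable. Fix $j$, and let $b$ be large in terms of $j$. Let $k$ be the least integer of type $j$ with $t_k\ge b$. Then $k\ge N_j$, so $g_k=v_j$. Also $t_k\le L^{2^{j+1}}b$, so $\tau_k=O(\sqrt b)$. Choose an integer $c$ with
\[
b-\tau_k-2\Delta_j<c\le b-\tau_k,\qquad c+1\equiv0\pmod{2\Delta_j}.
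\]
For large $b$ we have $\tau_k\le c\le t_k$.

Let $\Lambda=\{k,2k,4k,\dots\}$. Define $c_k=c$ and $c_{2l}=c_l+t_l-1$ for $l\in\Lambda$. By induction, $0<c_l\le t_l$. By \eqref{eq:valley}, the series
\[
z=\sum_{l\in\Lambda}u_{l,-c_l}
\]
converges. We claim that, for every $n\ge0$,
\begin{equation}\label{eq:orbit}
T^nz=\sum_{l\in\Lambda,\ n<c_l+t_l}u_{l,n-c_l}+\begin{cases}0&\text{if } n\le c,\\ T^{n-c-1}v_j&\text{if } n>c.\end{cases}
\end{equation}

This holds for $n=0$. Assume it for some $n$. Each position $i=n-c_l$ in the sum lies in $[-t_l,t_l)$, so $Tu_{l,i}=u_{l,i+1}$ for $i\ne0$, while $Tu_{l,0}=u_{l,1}+g_l$. For $l=k$, the extra term appears when $n=c$, and it equals $v_j$. For the index $2l$ with $l\in\Lambda$, the extra term appears when $n=c_{2l}=c_l+t_l-1$, and it equals $-u_{l,t_l}$. At that same step the term with index $l$ becomes $u_{l,t_l}$, so the two cancel. This gives \eqref{eq:orbit} for $n+1$.

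If $|n-c|\ge\tau_k$, then \eqref{eq:valley} bounds the norm of the sum in \eqref{eq:orbit} by
\[
\sum_{l\in\Lambda,\ n<c_l+t_l}\frac2{t_l}\le\frac4{t_k}\le\frac4b ,
\]
and the left-hand side tends to $0$ as $n\to\infty$. By the choice of $c$, we have $T^{n-c-1}v_j=T^nv_j$. Finally, $n\le b-2\tau_k-2\Delta_j$ implies $n\le c-\tau_k$, and $n\ge b$ implies $n\ge c+\tau_k$. So \eqref{S1} and \eqref{S2} hold with a constant that depends only on $j$. Since $(v_j)$ is dense, $T$ has (SP). \qed

\subsection{Proof of Theorem \ref{thm:main}(c)}

For $k\ge1$, put
\[
A_k(x)=\sum_{i=0}^{\Delta_k-1}|a_{k,i}(x)|.
\]
The sum is the same over any $\Delta_k$ consecutive values of $i$.

\begin{lemma}\label{lem:amp}
If $x$ does not satisfy (c2), then $A_k(x)=O(t_k^{-2})$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Write $x_n=T^{-n}x$. There is $R\ge\|x\|$ such that, for every large $k$, some $m=m_k\in[4t_k,h(4t_k)]$ satisfies $\|x_m\|\le R$. Since $x_{s-1}=Sx_s+Kx_s$, formula \eqref{eq:S} gives, for $0\le n\le m$,
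\begin{equation}\label{eq:back}
a_{k,i}(x_n)=a_{k,i+n-m}(x_m)+\sum_{s=n+1}^{m}a_{k,i+n+1-s}(Kx_s).
\end{equation}
We use this identity when
\[
0\le n\le t_k,\qquad i\ge-2t_k,\qquad i+n\le2t_k ,
\]
and we estimate three contributions separately.

First, \eqref{eq:Delta} gives $-\Delta_k/2\le i+n-m\le-2t_k$. So $w_k(i+n-m)\ge t_k^3$, and the first term on the right of \eqref{eq:back} has modulus at most $Rt_k^{-3}$.

Second, consider the operators $K_j$. Those with $j<k$ contribute nothing, because their ranges lie in $F_{k-1}$. For the others we use \eqref{eq:Kj}, together with $\|a_{k,i'}\|\le t_k^3$ and $\|x_s\|\le2^mR$. As $m$ and $t_k$ are at most $\Delta_k$, and $\Delta_k\ge16$, their total contribution is at most
\[
m\,t_k^3\,8^{-\Delta_k}2^mR\le\Delta_k^4\,4^{-\Delta_k}R\le\Delta_k^{-3}R\le Rt_k^{-3}.
\]

Third, consider $K'$. All the positions $i'=i+n+1-s$ in \eqref{eq:back} lie in $[-\Delta_k/2,i]$. For such $i'$, the number $a_{k,i'}(K'x_s)$ equals $-a_{2k,0}(x_s)$ if $i'=t_k$, and $0$ otherwise. In particular, $K'$ contributes nothing when $i<t_k$.

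We have shown that, for all large $k$,
\begin{equation}\label{eq:first}
|a_{k,i}(x_n)|\le2Rt_k^{-3}\qquad(0\le n\le t_k,\ -2t_k\le i<t_k).
\end{equation}
Now let $n=0$ and $t_k\le i\le2t_k$. Then $K'$ contributes the single term $-a_{2k,0}(x_s)$ with $s=i-t_k+1\le t_{2k}$. By \eqref{eq:first}, applied with $2k$ in place of $k$, this term has modulus at most $2Rt_{2k}^{-3}$.

Hence $|a_{k,i}(x)|\le4Rt_k^{-3}$ for all $|i|\le2t_k$. For $2t_k<|i|\le\Delta_k/2$, we have $|a_{k,i}(x)|\le R|i|^{-3}$ by \eqref{eq:S}. Summing over $i$ proves the lemma.
\end{proof}

Suppose that $x$ does not satisfy (c2), and fix $j\ge0$. For a periodic point $y$, put
\[
\Gamma(y)=\sup_{n\in\Z}\|Q_jT^ny\|<\infty .
\]
Let $k>j$ and $z\in X_k$. By Lemma~\ref{lem:per}, the supremum defining $\Gamma(z)$ may be taken over $0\le n<2\Delta_k$. Since $Q_jS^nz=0$, formula \eqref{eq:duhamel} gives
\begin{equation}\label{eq:Gamma}
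\Gamma(z)\le2A_k(z)\,\Gamma(g_k).
\end{equation}

We next bound $\Gamma(g_k)$. If $k$ is odd, then either $g_k=0$, or $g_k=v_i$ for some $i$ with $N_i\le k$. In the second case, Lemma~\ref{lem:per} and \eqref{eq:N} give $\Gamma(g_k)\le2^{2\Delta_i}\|v_i\|\le k$. If $k=2l$ with $l>j$, then $g_k\in X_l$ and $A_l(g_k)=1$, so \eqref{eq:Gamma} gives $\Gamma(g_{2l})\le2\Gamma(g_l)$. By induction, there is $C_j$ such that $\Gamma(g_k)\le C_jk$ for all $k\ge1$.

Since $A_k(P_kx)=A_k(x)$, it follows from \eqref{eq:Gamma} and Lemma~\ref{lem:amp} that
\[
\sum_{k>j}\Gamma(P_kx)\le2C_j\sum_{k>j}k\,A_k(x)<\infty .
\]
Therefore the series $Q_jT^nx=\sum_{k\ge0}Q_jT^nP_kx$ converges uniformly in $n\in\Z$. Its partial sums are periodic in $n$, so $x$ satisfies (c1). This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:Zd}}

\begin{lemma}\label{lem:exp}
Let $B$ be an invertible operator. Suppose that the vectors $y$ for which $\|B^ny\|$ decays exponentially as $|n|\to\infty$ are dense. Then $B$ has (SP).
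\end{lemma}

\begin{proof}
For such a $y$, the periodic points $v=\sum_{k\in\Z}B^{-kN}y$ tend to $y$ as $N\to\infty$. Fix $N$. Given $b$, let $z$ be the part of this sum with $kN\ge b-\sqrt b$. If $0\le n\le b-2\sqrt b$, then $B^nz$ is a sum of vectors $B^iy$ with distinct exponents $i\le-\sqrt b$. If $n\ge b$, then $B^n(v-z)$ is such a sum with exponents $i>n-b+\sqrt b$. Exponential decay now gives \eqref{S1} and \eqref{S2}.
\end{proof}

\noindent\emph{Proof of $(a)\Longrightarrow(b)$.} This is Theorem~\ref{thm:known}(a).

\medskip\noindent\emph{Proof of $(b)\Longrightarrow(a)$.}
Let $T$ be given by Theorem~\ref{thm:main} on $H=\ell_2$, with $h(n)=n^2$. Thus $T$ has (SP), $T^{-1}$ is not frequently hypercyclic, and $\|T^{\pm1}\|\le2$. We use weighted induced representations.

Let $\omega\in\Z^d$ be primitive, that is, with coprime coordinates. Put
\[
\Omega=\{\beta\in\Z^d:0\le\langle\beta,\omega\rangle<|\omega|^2\},\qquad\sigma(\beta)=\operatorname{dist}(\beta,\R\omega).
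\]
The set $\Omega$ contains exactly one point of each coset of $\Z\omega$. Let $H_\omega$ be the Hilbert space of functions $G:\Z^d\to H$ such that
\[
G(\beta+\omega)=T^{-1}G(\beta)\ \text{ for all }\beta,\qquad\|G\|^2=\sum_{\beta\in\Omega}2^{-\sigma(\beta)}\|G(\beta)\|^2<\infty .
\]
Define $\pi_\omega(\alpha)G=G(\,\cdot+\alpha)$.

Suppose that $|\alpha|=1$ and $\beta\in\Omega$. Then $\beta+\alpha=\beta'+c\omega$ with $\beta'\in\Omega$ and $|c|\le1$. The map $\beta\mapsto\beta'$ is a bijection of $\Omega$, and $|\sigma(\beta')-\sigma(\beta)|\le1$. Hence $\|\pi_\omega(\alpha)\|\le2\sqrt2$. So $\pi_\omega$ is a representation, with bounds that do not depend on $\omega$. There are two cases for a non-zero $\alpha$.

\begin{enumerate}[label=(\roman*)]
\item If $\alpha=m\omega$, then $\pi_\omega(\alpha)$ is a direct sum of copies of $T^{-m}$. For $m<0$ it has (SP). For $m>0$ it is chaotic and mixing, but it is not frequently hypercyclic, by Theorem~\ref{thm:known}(a).
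\item If $\alpha\notin\Z\omega$, then $\sigma(\alpha)>0$. Suppose that $G|_\Omega$ is supported at one point $\beta$, and that $G(\beta)$ is a periodic point of $T$. Then $\pi_\omega(n\alpha)G$, restricted to $\Omega$, is supported at one point $\beta_n$ with $\sigma(\beta_n)\ge|n|\sigma(\alpha)-\sigma(\beta)$. Its value there lies in the finite orbit of $G(\beta)$. So $\|\pi_\omega(n\alpha)G\|$ decays exponentially as $|n|\to\infty$. Such functions $G$ span a dense subspace, and Lemma~\ref{lem:exp} shows that $\pi_\omega(\alpha)$ has (SP).
\end{enumerate}

Let $\pi_0$ be the translation representation on $\ell_2(\Z^d,2^{-|\beta|})$. By Lemma~\ref{lem:exp}, $\pi_0(\alpha)$ has (SP) for every $\alpha\ne0$. Let $\pi$ be the $\ell_2$-direct sum of $\pi_0$ and of all the $\pi_\omega$ with $\omega$ primitive and $\omega\notin E$. The uniform bounds make $\pi$ a representation by bounded operators.

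For $\alpha\ne0$, every summand of $\pi(\alpha)$ is mixing and has dense periodic points, so the same is true of $\pi(\alpha)$. If $\alpha\in E$, then $\alpha$ is not a positive multiple of any $\omega\notin E$. So every summand has (SP), and $\pi(\alpha)$ is hereditarily frequently hypercyclic by Theorem~\ref{thm:SP}. If $\alpha\notin E$ and $\alpha\ne0$, then $\alpha=m\omega$ with $m\ge1$ and $\omega\notin E$ primitive. By (i), $\pi(\alpha)$ has a direct summand that is not frequently hypercyclic, so $\pi(\alpha)$ is not frequently hypercyclic. \qed

\section{Problems and final comments}

Corollary~\ref{cor:main} answers \cite[Question 7.14]{GMM} for all the spaces considered in \cite{RFGP}, but not for arbitrary Banach spaces. We do not know the answers to the following questions.

\begin{prob}
Suppose that a Banach space supports a chaotic operator. Must it support a chaotic operator that is not frequently hypercyclic? Must it support an invertible frequently hypercyclic operator whose inverse is not frequently hypercyclic?
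\end{prob}

\begin{prob}
In Theorem~\ref{thm:main}, the coupling $K$ is nuclear, but our estimates show only that $M$ is compact. Is there a nuclear perturbation of a unimodular diagonal operator that satisfies Corollary~\ref{cor:main}(a) and (b)?
\end{prob}

\begin{prob}
For which countable groups $G$ does the analogue of Theorem~\ref{thm:Zd} hold? A set of frequently hypercyclic elements must omit the identity and be invariant under conjugation, positive powers and roots. Are these conditions sufficient?
\end{prob}

On a reflexive space, every frequently hypercyclic operator has an invariant probability measure with full support \cite{GM}. Its inverse therefore has a dense set of frequently recurrent vectors; see also \cite{GLM}. So on such spaces the failure of frequent hypercyclicity for the inverse cannot come from a lack of recurrence. In Theorem~\ref{thm:main} recurrence is plentiful, since periodic points are dense. What fails is that a backward orbit cannot be both frequently recurrent and dense.

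\end{document}
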